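\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\hX}{\widehat X}
\newcommand{\hb}{\widehat b}
\newcommand{\hl}{\widehat\lambda}

\title{\Large\textbf{Universality of squared Bessel flows and application to the Brox diffusion}}
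\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-dimensional SDEs, driven by a single Brownian motion, whose potential has a non-trivial quadratic variation. We show that their flows converge at small scales, jointly for different drifts, to squared Bessel (BESQ) flows driven by one white noise. For these equations we obtain a necessary and sufficient condition for strict comparison, the Hausdorff dimension of the times when two solutions meet, and the rate of coalescence of the flow. In particular, two Brox diffusions whose drifts differ by a constant can meet if and only if this constant is less than $\frac12$. Finally, we prove that the Brox diffusion is a pure jump function of its drift, and that the set of positions reached by switching between two drifts has a phase transition at the same value $\frac12$.
\end{abstract}

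{\bf Classification}. 60H10, 60J60, 60K37, 60F17.

{\bf Keywords}. Stochastic flow, squared Bessel process, Brox diffusion, strict comparison.

\section{Introduction}

Let $B$ be a standard Brownian motion and $V$ a continuous function on $\R$. We study the joint behavior of the solutions of
\begin{equation}\label{eq:SDE}
\dd X_t=\dd B_t-\tfrac12V'(X_t)\,\dd t+b(X_t)\,\dd t
\end{equation}
when the starting point and the drift $b$ vary while $B$ and $V$ stay fixed. By a drift we mean a bounded and locally H\"older function. The potential $V$ need not be differentiable: with $s(x):=\int_0^xe^{V(u)}\dd u$, the meaning of \eqref{eq:SDE} is
\begin{equation}\label{eq:scale}
\dd s(X_t)=e^{V(X_t)}\big(\dd B_t+b(X_t)\,\dd t\big).
\end{equation}
Thus $Y=s(X)$ solves an equation $\dd Y=\sigma(Y)\dd B+\beta(Y)\dd t$ with $\sigma=e^{V\circ s^{-1}}$, and every continuous $\sigma$ lying between two positive constants arises in this way. Pathwise uniqueness holds when $\sigma$ is $\frac12$-H\"older \cite{YW,LG} and may fail for smaller exponents \cite{Barlow}. The Brox diffusion \cite{Brox}, for which $V$ is a Brownian path, sits at the border. Hu, L\^e and Mytnik \cite{HLM} proved that it is a pathwise unique strong solution. This does not tell whether two solutions meet, how often they do, or what the flow looks like.

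Such questions have explicit answers in another model. If $\cW$ is a white noise on $\R_+^2$ and $\delta\ge0$, the ${\rm BESQ}^\delta$ flow line starting from $(a,r)\in\R_+^2$ is the solution of
\begin{equation}\label{eq:BESQ}
\cS^\delta_{r,t}(a)=a+2\int_r^t\cW\big([0,\cS^\delta_{r,u}(a)],\dd u\big)+\delta(t-r),\qquad t\ge r,
\end{equation}
see \cite{PY,DL,AHS}. A\"id\'ekon, Wang and Yu \cite{AWY} computed the laws of the meeting levels of flow lines of different dimensions, and transferred them to the skew Brownian flow through an exact embedding. No such embedding is known for \eqref{eq:SDE}. We will show that BESQ flows nevertheless govern \eqref{eq:SDE} for all the potentials of the following class.

\begin{definition}\label{def:critical}
Let $q$ be positive and locally H\"older. A function $V$ of at most linear growth is a critical potential with variance $q$ if, for every compact interval $J$, there exist $C,\eta>0$ such that for all $x,y\in J$ and $z\in(0,\frac12]$,
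\begin{gather}
(V(x+z)-V(x))^2\le Cz\log(1/z),\tag{H1}\label{H1}\\
\Big|\frac1z\int_x^y(V(u+z)-V(u))^2\dd u-\int_x^yq(u)\dd u\Big|\le Cz^{\frac12+\eta}\quad\text{if }|y-x|\le\sqrt z.\tag{H2}\label{H2}
\end{gather}
\end{definition}

Condition \eqref{H2} says that $V$ has quadratic variation $q(u)\dd u$, with a power rate of convergence. Almost every Brownian path is a critical potential with $q\equiv1$, and Appendix \ref{s:examples} treats more general It\^o processes. From now on, $V$ is a fixed critical potential.

\bigskip

In the first part of the paper we describe the flow of \eqref{eq:SDE} for a general $V$. Our main result identifies the flow as seen from one of its solutions.

\begin{theorem}\label{thm:limit}
Let $x\in\R$ and let $b$ be a drift. For $1\le i\le n$, let $(a_i,r_i)\in\R_+^2$ and let $b_i\ge b$ be a drift. Set
\[
\delta_i:=\frac{4(b_i(x)-b(x))}{q(x)},\qquad\tau:=\frac{4\eps}{q(x)}.
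\]
Let $X$ be the solution with drift $b$ starting from $x$, and $X^i$ the solution with drift $b_i$ starting at time $r_i\tau$ from $X_{r_i\tau}+\eps a_i$. As $\eps\to0$, the processes
\[
\big(\eps^{-1}(X^i_{r\tau}-X_{r\tau}),\,r\ge r_i\big),\quad1\le i\le n,\qquad\text{and}\qquad\big(\tau^{-1/2}B_{r\tau},\,r\ge0\big)
\]
converge jointly in law, for the locally uniform topology, to the flow lines $\cS^{\delta_i}_{r_i,\cdot}(a_i)$ driven by one white noise $\cW$, and to a Brownian motion independent of $\cW$.

If two of the limiting lines are a.s.\ distinct at a fixed time, then the first meeting time of the corresponding processes after that time converges jointly with them, in $[0,\infty]$. These statements remain true if $x$ and $a_i$ are replaced, in the initial conditions, by $x^\eps\to x$ and $0\le a_i^\eps\to a_i$.
\end{theorem}

The potential is not averaged over. The only randomness is $B$, which produces $\cW$ by carrying the solutions through the fine oscillations of $V$.

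We next take two solutions $X,\hX$ with drifts $b\le\hb$ and $X_0\le\hX_0$, so that $X\le\hX$. The strict comparison problem of Yamada and Ogura \cite{YO} asks when this inequality is strict. We set
\begin{equation}\label{def:delta}
\delta(x):=\frac{4(\hb(x)-b(x))}{q(x)},\qquad\cZ:=\{t>0\,:\,X_t=\hX_t\},
\end{equation}
and write $\dim$ for the Hausdorff dimension. The next theorem solves this problem for critical potentials, the equality case included.

\begin{theorem}\label{thm:meeting}
\begin{enumerate}[(i)]
\item If $\delta\ge2$ on $\R$, then $\cZ=\emptyset$ a.s. If $\delta(x)<2$ for some $x$, and $X_0=x$, then $\p(\cZ\neq\emptyset)$ equals $1$ when $\hX_0=x$ and tends to $1$ as $\hX_0\downarrow x$. Hence strict comparison holds for all starting points if and only if $\hb-b\ge q/2$.
\item Almost surely on $\{\cZ\ne\emptyset\}$, we have $\dim\cZ=1-\frac12\inf_{t\in\cZ}\delta(X_t)$.
\end{enumerate}
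\end{theorem}

\begin{remark}\rm
For the equation satisfied by $Y$, the criterion reads $\widehat\beta-\beta\ge\frac12\frac{\dd[\sigma]}{\dd y}$, where $[\sigma]$ is the quadratic variation of $\sigma$. One can also use the primitives $F=-\frac12V+\int b$ and $\widehat F=-\frac12V+\int\hb$, for which $\delta=\dd(\widehat F-F)/\dd[F,\widehat F]$. For skew Brownian motions with parameters $0<\beta_1<\beta_2$, the primitives are step functions and this ratio is $1/\beta_1-1/\beta_2$. It is precisely the quantity which is compared with $2$ in \cite{GM,AWY}. The two criteria are thus given by one formula, although Definition \ref{def:critical} excludes jumps.
\end{remark}

For a single drift, the flow coalesces instantly. Let $X(x)$ be the solution starting from $x$. For a compact interval $I$ of positive length, let $N_t(I):=\#\{X_t(x):x\in I\cap\Q\}$.

\begin{theorem}\label{thm:number}
Almost surely, $N_t(I)<\infty$ for all $t>0$. As $t\to0$, $tN_t(I)$ converges in probability to $\int_I\frac{2}{q(x)}\dd x$.
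\end{theorem}

\bigskip

In the second part of the paper, $V$ is a two-sided Brownian motion $W$ independent of $B$, and the drifts are constant. This is the Brox diffusion, together with its drifted version \cite{KT}. All statements hold for almost every $W$, with probabilities referring to $B$. We fix $x\in\R$ and let $X^\lambda$ be the solution with drift $\lambda$ starting from $x$.

\begin{theorem}\label{thm:Brox}
\begin{enumerate}[(i)]
\item Any two solutions with drift $0$ coalesce in a finite time a.s. For any constant drift, $tN_t(I)\to2|I|$ in probability as $t\to0$.
\item Let $\lambda<\hl$. If $\hl-\lambda\ge\frac12$, then a.s.\ $X^\lambda_t<X^{\hl}_t$ for all $t>0$. Otherwise, the set $\{t:X^\lambda_t=X^{\hl}_t\}$ has Hausdorff dimension $1-2(\hl-\lambda)$ a.s.
\end{enumerate}
\end{theorem}

The laws found in \cite{AWY} become small time limits for this flow. For instance, let $\lambda,\hl>0$ with $\hl<\lambda+\frac12$. Start a solution with drift $\lambda$ from $X^0_t$ at time $t$, and let $\mathfrak t$ be the time when it meets $X^{\hl}$. By Theorem \ref{thm:limit} and \cite[Theorem 4.3 (i)]{AWY}, $t/\mathfrak t$ converges in law to the beta$(1-2\hl+2\lambda,2\hl)$ distribution as $t\to0$.

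Our last result lets the drift change with time. Fix $t>0$ and $\lambda<\hl$. Let $\Theta$ be the countable set of functions $\theta$ on $[0,t)$, with values in $\{\lambda,\hl\}\cup(\Q\cap[\lambda,\hl])$, which for some $n$ are constant on each $[\frac{kt}n,\frac{(k+1)t}n)$. Let $X^\theta$ be the solution from $x$ with drift $\theta(u)$ at time $u$, and let $\cR_t$ be the closure of $\{X^\theta_t:\theta\in\Theta\}$. It is the set of positions that one can approach at time $t$ by choosing the drift with full knowledge of $B$.

\begin{theorem}\label{thm:reach}
The following statements hold almost surely.
\begin{enumerate}[(i)]
\item If $\hl-\lambda\ge\frac12$, then $\cR_t=[X^\lambda_t,X^{\hl}_t]$.
\item If $\hl-\lambda<\frac12$, then $\dim\cR_t\le2(\hl-\lambda)<1$.
\item The right-continuous extension of $\lambda\in\Q\mapsto X^\lambda_t$ is non-constant, non-decreasing, and increases only by jumps.
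\end{enumerate}
\end{theorem}

For a smooth potential, $\cR_t$ is always an interval and $X_t^\lambda$ is smooth in $\lambda$. We expect equality in (ii) whenever $\cR_t$ is not a single point, but we only prove the upper bound.

\paragraph{Related works} Sufficient conditions for strict comparison are given in \cite{YO,OR}. Larsen \cite{Larsen} recently obtained criteria and counterexamples for equations without drift. The coalescence and the meeting of skew Brownian motions are studied in \cite{BBKM,BC,GM,AWY}. We are not aware of earlier results on the meeting of Brox diffusions, nor of a scaling limit for a flow such as \eqref{eq:SDE}.

The idea that the gap between two solutions only feels an average of the squared increments of $\sigma$ goes back to Barlow's counterexample \cite{Barlow}. Related averaging effects are used for random velocity fields in \cite{HR,CHR}. Our task is to carry out this averaging with the exact constant and with errors which are summable over scales. For Theorem \ref{thm:reach}, we borrow the wedges and the hopping argument from the Brownian net of Sun and Swart \cite{SS}, and we obtain backward solutions by smoothing, as in \cite[Section 6]{AWY} and \cite{Yu}. A\"id\'ekon, Shi and Wang \cite{ASW} showed that two BESQ flows whose dimensions differ by $\delta\in(0,2)$ generate Poisson--Dirichlet partitions of index $\delta/2$. This is why we expect Theorem \ref{thm:reach} (ii) to be sharp.

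\paragraph{Structure of the paper} Section \ref{s:flows} collects facts on the two flows. Section \ref{s:averaging} proves the averaging estimates used in the rest of the paper. Theorems \ref{thm:limit} and \ref{thm:number} are proved in Section \ref{s:limit}, Theorem \ref{thm:meeting} in Section \ref{s:meeting}, and Theorems \ref{thm:Brox} and \ref{thm:reach} in Section \ref{s:Brox}.

\section{The two flows}\label{s:flows}

\subsection{BESQ flows}\label{s:BESQ}

Equation \eqref{eq:BESQ} has a pathwise unique strong solution \cite{DL}. We recall some consequences of the additivity property, see \cite[Section 2.3]{AWY} and \cite[Chapter XI]{RY}. If a flow line of dimension $\delta'$ lies above one of dimension $\delta$, their difference is a ${\rm BESQ}^{\delta'-\delta}$ process until they meet, so they can meet only if $\delta'-\delta<2$. The increments of $a\mapsto\cS^0_{0,\cdot}(a)$ over disjoint intervals are independent ${\rm BESQ}^0$ processes, and
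\begin{equation}\label{eq:survival}
\p(\cS^0_{0,r}(a)>0)=1-e^{-a/(2r)}.
\end{equation}
Flow lines are characterized by their brackets.

\begin{lemma}\label{l:char}
Let $M^0$ be a Brownian motion and $M^1,\dots,M^n$ continuous local martingales in the same filtration. For $i\ge1$, suppose that $M^i$ vanishes on $[0,r_i]$ and that $\zeta^i_r:=a_i+M^i_r+\delta_i(r-r_i)\ge0$ for $r\ge r_i$. Suppose also that $\langle M^0,M^i\rangle=0$ and
\begin{equation}\label{eq:brackets}
\langle M^i,M^j\rangle_r=4\int_{r_i\vee r_j}^r\min(\zeta^i_u,\zeta^j_u)\,\dd u,\qquad r\ge r_i\vee r_j,\quad i,j\ge1.
\end{equation}
Then, on an extension of the probability space, $\zeta^i=\cS^{\delta_i}_{r_i,\cdot}(a_i)$ for a white noise independent of $M^0$.
\end{lemma}

\begin{proof}
In $\mathcal H=L^2(\R_+)\oplus\R$, set $e_0=(0,1)$ and $e_i(u)=(2\ind_{\{u>r_i\}}\ind_{[0,\zeta^i_u]},0)$. The Gram matrix $G(u)$ of these vectors is the derivative of the bracket matrix. Let $G^+(u)$ be its pseudo-inverse, $\Pi(u)$ the orthogonal projection on their span, and $\widetilde{\bf W}$ an independent cylindrical Brownian motion on $\mathcal H$. By L\'evy's theorem,
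\[
{\bf W}_r(h):=\sum_{i,j=0}^n\int_0^r(h,e_i)_{\mathcal H}\,G^+_{ij}\,\dd M^j+\int_0^r(h-\Pi h,\dd\widetilde{\bf W})_{\mathcal H}
\]
defines a cylindrical Brownian motion. Since $(1-GG^+)G=0$, we have $M^i=\int(e_i,\dd{\bf W})_{\mathcal H}$. The two components of $\bf W$ are a white noise $\cW$ and $M^0$, they are independent, and $\zeta^i$ solves \eqref{eq:BESQ}.
\end{proof}

\subsection{Basic facts about the SDE}

\begin{lemma}\label{l:comparison}
Equation \eqref{eq:SDE} has a pathwise unique strong solution, which does not explode. If $b\le\hb$ and $X_0\le\hX_0$, then $X\le\hX$ a.s. Solutions with the same drift stay equal after they meet.
\end{lemma}

\begin{proof}
The coefficients $\sigma,\beta$ of $Y=s(X)$ are continuous, $\sigma$ is positive and satisfies \eqref{H1} locally, and $\int_{0+}\frac{\dd z}{z\log(1/z)}=\infty$. Under these conditions, the difference of two solutions with possibly different drifts has no local time at $0$, and there is a pathwise unique strong solution up to explosion, see \cite{LG} or \cite[Chapter IX, Section 3]{RY}. This also gives the last statement.

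Let $v_n=\int_n^{n+1}V$. By Jensen's inequality, $\int_0^\infty\int_0^xe^{V(x)-V(y)}\dd y\,\dd x\ge\sum_{n\ge1}e^{v_n-v_{n-1}}$, which is infinite because $|v_n|=O(n)$. The same holds at $-\infty$. Feller's test rules out explosion for $b=0$, and Girsanov's theorem for bounded $b$.

If $b<\hb$ everywhere, then $\beta(y)-\widehat\beta(\widehat y)\le C(y-\widehat y)$ for $y>\widehat y$ in any given compact set. Tanaka's formula and Gronwall's lemma give $X\le\hX$. In general, the solutions from $\hX_0$ with drifts $\hb+\frac1n$ therefore decrease with $n$ and stay above $X$. By dominated convergence their limit solves \eqref{eq:scale} with drift $\hb$, so it is $\hX$.
\end{proof}

By pathwise uniqueness, finite families of solutions are strong Markov in the filtration $\cF$ of $B$. If $J$ is compact and $\alpha>0$, a fourth moment bound in \eqref{eq:scale} gives, uniformly in $X_0\in J$,
\begin{equation}\label{eq:exit}
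\p\Big(\sup_{u\le t}|X_u-X_0|\ge\alpha\Big)\le C_\alpha t^2.
\end{equation}

\section{Averaging along a solution}\label{s:averaging}

In this section, $J$ is a compact interval with interior $J^\circ$, and $X,\hX$ are solutions with drifts $b,\hb$ which need not be ordered. We keep the notation $\delta$ of \eqref{def:delta} and set
\[
Z:=s(\hX)-s(X),\qquad m:=\tfrac14qe^V,\qquad\Delta_t:=\langle Z\rangle_t-4\int_0^tm(X_u)|Z_u|\,\dd u.
\]
Choose $\eta\in(0,\frac15]$ such that, on the $1$-neighborhood of $J$, \eqref{H2} holds and $b,\hb$ are $\eta$-H\"older. Let $\kappa:=\eta/20$. Positive constants $c,C$ may depend on $J,V,b,\hb$, and on the parameter $d$ introduced below, but not on the starting points. When $X\in J$ and $|Z|$ is small, $|\hX-X|\le C|Z|$ and
\begin{equation}\label{eq:Z}
\dd Z=\big(e^{V(\hX)}-e^{V(X)}\big)\dd B+\big(m(X)\delta(X)+O(|Z|^\eta)\big)\dd t.
\end{equation}

\subsection{A single step}

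A gap of size $w$ needs a time of order $w$ to change. We look at a slightly shorter time, during which the gap is nearly frozen while $X$ travels much further than $w$. Let $h:=w^{1+\eta/2}$ and
\[
T(w):=h\wedge\inf\big\{t\ge0\,:\,|Z_t-Z_0|\ge w^{1+\eta/8}\text{ or }|X_t-X_0|\ge\sqrt w\big\}.
\]

\begin{lemma}\label{l:step}
There exists $w_0>0$ such that if $w\le w_0$, $X_0\in J$ and $|Z_0|\le w$, then $T=T(w)$ satisfies
\[
\E\sup_{t\le T}|\Delta_t|\le Cw^{1+\kappa}\,\E T,\qquad\E\sup_{t\le T}|\langle Z,B\rangle_t|\le Cw^{\frac12+\kappa}\,\E T.
\]
\end{lemma}

\begin{proof}
On $[0,T]$, the drift of $Z$ and the coefficients of $s(X)$ are bounded, and \eqref{H1} gives $\dd\langle Z\rangle\le Cw\log(1/w)\dd t$. By Chebyshev's inequality,
\[
\p(T<h)\le C\,\frac{hw\log(1/w)+h^2}{w^{2+\eta/4}}+C\,\frac hw.
\]
This tends to $0$ with $w$, so $\E T\ge h/2$ if $w_0$ is small.

We now freeze the gap. Let $x=X_0$, $a=e^{-V(x)}Z_0$, and
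\[
\psi(u):=V(u+a)-V(u),\qquad\phi(u):=\psi(u)^2-|a|q(u).
\]
By \eqref{H1}, on $[x-2\sqrt w,x+2\sqrt w]$ the oscillation of $V$ is $O(w^{1/5})$ and $\psi^2\le Cw\log(1/w)$. The mean value theorem gives $\hX_t-X_t=a+O(w^{1+\eta/8})$ for $t\le T$. Another use of \eqref{H1} yields
\begin{equation}\label{eq:freeze1}
\frac{\dd\langle Z,B\rangle_t}{\dd t}=e^{V(\hX_t)}-e^{V(X_t)}=e^{V(X_t)}\psi(X_t)+O(w^{\frac12+\frac\eta{17}}).
\end{equation}
We square this identity, replace one factor $e^{V(X_t)}$ by $e^{V(x)}$, and use that $|Z_t|=e^{V(x)}|a|+O(w^{1+\eta/8})$. We get
\begin{equation}\label{eq:freeze2}
\frac{\dd\Delta_t}{\dd t}=e^{V(x)}e^{V(X_t)}\phi(X_t)+O(w^{1+\kappa}).
\end{equation}

It remains to average the main terms. For a continuous function $g$, let $G(y)=\int_x^yg$ and $\|G\|=\sup_{|y-x|\le\sqrt w}|G(y)|$. The function $\Phi$ defined by $\Phi(s(y))=\int_x^yGe^V$ is $C^2$, with $\Phi'\circ s=G$ and $\Phi''\circ s=ge^{-V}$. By It\^o's formula,
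\[
\frac12\int_0^t(ge^V)(X_u)\dd u=\Phi(s(X_t))-\int_0^t(Ge^V)(X_u)\big(\dd B_u+b(X_u)\dd u\big).
\]
Since $h\le w$, Doob's inequality gives
\begin{equation}\label{eq:average}
\E\sup_{t\le T}\Big|\int_0^t(ge^V)(X_u)\dd u\Big|\le C\sqrt w\,\|G\|.
\end{equation}
We may assume $a\ne0$, since otherwise $\phi=\psi=0$. For $g=\phi$, we cut the interval of integration into at most $1+\sqrt{w/|a|}$ pieces of length at most $\sqrt{|a|}$ and apply \eqref{H2} to each. If $a<0$, we first shift the variable by $a$, which costs $O(a^2)$. Thus $\|G\|\le Cw^{3/2+\eta}$, and \eqref{eq:average} is at most $Cw^{1+\eta/2}h$. For $g=\psi$, we have $G(y)=\int_0^a(V(y+v)-V(x+v))\dd v=O(w^{6/5})$, and \eqref{eq:average} is at most $Cw^{17/10}\le Cw^{1/2+\kappa}h$. We conclude with \eqref{eq:freeze1}, \eqref{eq:freeze2} and $h\le2\E T$.
\end{proof}

\subsection{An approximate Dynkin formula}

Let $\eps\ge0$ and $U:=Z+\eps$. We call a bounded stopping time $S$ {\it $\rho$-admissible} if, on $[0,S]$, we have $X\in J$, $Z\ge0$, $U\le\rho$, and $U$ is bounded below by a positive constant. We introduce the time-changed BESQ generator
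\[
\cG f(x,z):=m(x)\big(2zf''(z)+\delta(x)f'(z)\big),
\]
and the functions $f_\gamma(z):=(z+\eps)^\gamma$ for $\gamma\in(0,2]$ and $f_0(z):=\log(z+\eps)$. The constants below do not depend on $\eps$, $\rho$ or $S$.

\begin{proposition}\label{p:Dynkin}
If $\rho$ is small enough, $\gamma\in[0,2]$ and $S$ is $\rho$-admissible, then
\begin{equation}\label{eq:Dynkin}
\Big|\E f_\gamma(Z_S)-f_\gamma(Z_0)-\E\int_0^S\cG f_\gamma(X_t,Z_t)\dd t\Big|\le C\,\E\Big[\int_0^SU_t^{\gamma-1+\kappa}\dd t+U_S^{\gamma+\kappa}\Big].
\end{equation}
\end{proposition}

\begin{proof}
By It\^o's formula and \eqref{eq:Z}, the left-hand side is at most
\[
\frac12\E\Big|\int_0^Sf_\gamma''(Z_t)\dd\Delta_t\Big|+C\,\E\int_0^SU_t^{\gamma-1+\eta}\dd t,
\]
and only the first term needs a bound. Let $T_0=0$. As long as $T_n<S$, set $w_{(n)}=U_{T_n}$ and let $T_{n+1}-T_n$ be the time $T(w_{(n)})$ for the pair restarted at $T_n$. There are finitely many steps, because paths are continuous and $U$ is bounded below. On $[T_n,T_{n+1}\wedge S]$, writing $w=w_{(n)}$, we have $w/2\le U\le2w$ and
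\[
|f_\gamma''(Z_t)-f_\gamma''(Z_{T_n})|\le Cw^{\gamma-2+\eta/8},\qquad|\dd\Delta_t|\le Cw\log(1/w)\,\dd t.
\]
Lemma \ref{l:step} and the strong Markov property give, on $\{T_n<S\}$,
\[
\E\Big[\Big|\int_{T_n}^{T_{n+1}\wedge S}f_\gamma''(Z_t)\dd\Delta_t\Big|\;\Big|\;\cF_{T_n}\Big]\le C\,\E\big[w_{(n)}^{\gamma-1+\kappa}(T_{n+1}-T_n)\,\big|\,\cF_{T_n}\big].
\]
We sum over $n$. The steps with $T_{n+1}\le S$ give the integral on the right-hand side of \eqref{eq:Dynkin}. There is at most one other step, and it satisfies $T_{n+1}-T_n\le w_{(n)}\le2U_S$.
\end{proof}

For a number $d\in[0,2]$, we always write $\nu:=1-d/2$. For $\gamma>0$,
\begin{equation}\label{eq:power}
2zf_\gamma''(z)+d\,f_\gamma'(z)=\gamma(z+\eps)^{\gamma-2}\big(2(\gamma-\nu)z+d\,\eps\big).
\end{equation}
We control the error in \eqref{eq:Dynkin} at the harmonic exponent $\nu$ by means of a slightly larger exponent.

\begin{lemma}\label{l:harmonic}
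Suppose that $\delta\ge d$ on $J$, where $d\in[0,2]$, and take $\eps=0$ if $d\in\{0,2\}$. Let $\rho$ be small enough and $S$ be $\rho$-admissible. If $d=2$, then $\E\log Z_S\ge\log Z_0-C$. If $d<2$, then
\begin{equation}\label{eq:harmonic}
(1+C\rho^\kappa)\,\E U_S^\nu\ge U_0^\nu+\nu d\;\E\int_0^Sm(X_t)\,\eps\,U_t^{\nu-2}\dd t.
\end{equation}
If $\delta\equiv d<2$ on $J$, the reverse inequality holds with $1-C\rho^\kappa$ in place of $1+C\rho^\kappa$.
\end{lemma}

\begin{proof}
By \eqref{eq:power}, $\cG f_{\nu+\kappa}(X,Z)\ge cU^{\nu-1+\kappa}$. Apply \eqref{eq:Dynkin} with $\gamma=\nu+\kappa$. The integrand on its right-hand side is at most $\rho^\kappa U^{\nu-1+\kappa}$, so it is absorbed when $\rho$ is small. We obtain $\E\int_0^SU_t^{\nu-1+\kappa}\dd t\le C\E U_S^{\nu+\kappa}$. Hence for $\gamma=\nu$, the right-hand side of \eqref{eq:Dynkin} is at most $C\rho^\kappa\E U_S^\nu$. We conclude with \eqref{eq:power} if $d<2$, and with $\cG f_0=m(\delta-2)/z\ge0$ if $d=2$.
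\end{proof}

\subsection{Exit estimates}

Let $S_\rho$ be the first time when $Z\notin(0,\rho)$ or $X\notin J^\circ$. Let $A_t$ be the event that $Z>0$ and $X\in J^\circ$ on $[0,t]$.

\begin{proposition}\label{p:exit}
Let $X_0\in J^\circ$, $z=Z_0>0$ and $d\in[0,2)$. For small enough $\rho$ and $t$, the following holds, where $z<\rho$ in the statements on $S_\rho$.
\begin{enumerate}[(i)]
\item If $\delta\ge2$ on $J$, then $\p(S_\rho<\infty,\,Z_{S_\rho}=0)=0$.
\item If $\delta\le d$ on $J$, then $\E S_\rho\le C\rho(z/\rho)^{\nu/2}$ and $\p(A_t)\le C(z/t)^{\nu/2}$.
\item If $\delta\equiv d$ on $J$, then
\[
\p(Z_{S_\rho}=\rho)\le(1+C\rho^\kappa)(z/\rho)^\nu,\qquad\E S_\rho^2\le C\rho^2(z/\rho)^\nu,\qquad\p(A_t)\le C(z/t)^\nu.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We take $\eps=0$ and $S=S_\rho\wedge n\wedge\inf\{u:Z_u\le1/n\}$, and let $n\to\infty$ in the resulting bounds.

(i) Since $Z_S\le1$, Lemma \ref{l:harmonic} gives $\p(Z_S=1/n)\log n\le\log(1/z)+C$.

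(ii) Let $\gamma=\nu/2$. By \eqref{eq:power}, $\cG f_\gamma(X,Z)\le-cZ^{\gamma-1}$. After absorbing the error terms, \eqref{eq:Dynkin} yields $\frac12\E Z_S^\gamma+c\,\E\int_0^SZ_u^{\gamma-1}\dd u\le z^\gamma$. As $Z^{\gamma-1}\ge\rho^{\gamma-1}$, we get the bound on $\E S_\rho$, as well as $\p(Z_{S_\rho}=\rho)\le2(z/\rho)^\gamma$. For the bound on $\p(A_t)$, we may assume $z<t$, and we use $A_t\subset\{S_t>t\}\cup\{Z_{S_t}=t\}$.

(iii) Lemma \ref{l:harmonic} gives $\E Z_S^\nu\le(1+C\rho^\kappa)z^\nu$, hence the first bound. Taking $\gamma=1+\nu/2>\nu$ in \eqref{eq:Dynkin} and \eqref{eq:power}, we find
\[
\E\int_0^SZ_u^{\nu/2}\dd u\le C\,\E Z_S^{1+\nu/2}\le C\rho^{1-\nu/2}z^\nu.
\]
By the Markov property and (ii),
\[
\E S_\rho^2=2\E\int_0^{S_\rho}(S_\rho-u)\dd u\le C\rho^{1-\nu/2}\,\E\int_0^{S_\rho}Z_u^{\nu/2}\dd u\le C\rho^{2-\nu}z^\nu.
\]
The bound on $\p(A_t)$ follows as in (ii).
\end{proof}

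\section{Convergence to the BESQ flow}\label{s:limit}

\subsection{Flow lines and meeting times}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We treat directly the initial conditions $x^\eps,a_i^\eps$. Adding a constant to $V$ does not change \eqref{eq:SDE}, so we assume $V(x)=0$. For $r\ge r_i$, set
\[
\zeta^i_r:=\eps^{-1}\big(s(X^i_{r\tau})-s(X_{r\tau})\big)\ge0.
\]
Let $M^i$ be the martingale part of $\zeta^i$, extended by $0$ on $[0,r_i]$, and $M^0_r:=\tau^{-1/2}B_{r\tau}$. Fix large numbers $R$ and $K$. Let $S$ be the first $r$ such that $r=R$, or $|X_{r\tau}-X_0|\ge\eps^{1/4}$, or $\zeta^i_r\ge K$ for some $i$. Up to time $S$, we have $\zeta^i_{r_i}=a_i+o(1)$ and, by \eqref{eq:Z}, the drift of $\zeta^i$ is $\delta_i+o(1)$. The maximal inequality for nonnegative supermartingales gives
\begin{equation}\label{eq:unstop}
\limsup_{\eps\to0}\p(S<R)\le C_R/K.
\end{equation}

Take two of the solutions $X,X^1,\dots,X^n$. From the time when both are defined, apply Lemma \ref{l:step} repeatedly with $w=K\eps$, until time $S\tau$ is passed. The steps have total length at most $R\tau+w=O(\eps)$. Hence, up to time $S\tau$, the expected supremum of $|\Delta|$ is $O(\eps^{2+\kappa})$ and that of $|\langle Z,B\rangle|$ is $O(\eps^{3/2+\kappa})$. Since $\tau m(x)=\eps$, we deduce that
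\[
\langle M^i\rangle_r-4\int_{r_i}^r\zeta^i_u\dd u,\qquad\int_{r_i\vee r_j}^r\big(\dd\langle M^i-M^j\rangle_u-4|\zeta^i_u-\zeta^j_u|\dd u\big),\qquad\langle M^0,M^i\rangle_r
\]
tend to $0$ in probability, uniformly up to time $S$. By \eqref{eq:unstop}, this holds locally uniformly in time. By polarization and the identity $2\min(u,v)=u+v-|u-v|$, equation \eqref{eq:brackets} holds up to an error which tends to $0$.

The brackets are therefore tight in the space of continuous functions. So are the $M^i$, being time-changed Brownian motions. Along a convergent subsequence, the limit of $(M^0,\dots,M^n)$ is a continuous local martingale, and the brackets converge jointly to its brackets \cite[Corollaries IX.1.19 and VI.6.29]{JS}. Lemma \ref{l:char} identifies the limit. Finally, $\eps^{-1}(X^i_{r\tau}-X_{r\tau})=(1+o(1))\zeta^i_r$ because $s'(x)=1$.

We turn to the meeting time $\mathfrak t^\eps$ of $\zeta^i$ and $\zeta^j$ after a fixed time $r_*$. Let $\mathfrak t$ be that of the limiting lines. By Skorokhod's representation, we may assume that the processes converge a.s. Then $\liminf\mathfrak t^\eps\ge\mathfrak t$. It remains to bound $\mathfrak t^\eps$ from above on the event that $\mathfrak t<R$ and that line $i$, say, is above line $j$ at time $r_*$. If this event has positive probability, then $\delta_i-\delta_j<2$. Proposition \ref{p:exit} (ii) thus applies to $(X^j,X^i)$, for some $d<2$ and a small interval $J$ around $x$. Let $\mathfrak t^\eps_\alpha$ be the first time after $r_*$ when $\zeta^i-\zeta^j\le\alpha$. On our event, $\mathfrak t_\alpha^\eps\le\mathfrak t$ for small $\eps$. By the strong Markov property and \eqref{eq:exit},
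\[
\limsup_{\eps\to0}\p\big(\zeta^i_{r_*}>\zeta^j_{r_*},\ \mathfrak t^\eps_\alpha\le R,\ \mathfrak t^\eps>\mathfrak t^\eps_\alpha+\sqrt\alpha\big)\le C\alpha^{\nu/4}.
\]
Letting $\alpha\to0$ shows that $\mathfrak t^\eps\to\mathfrak t$ in probability.
\end{proof}

\subsection{The number of distinct solutions}

\begin{proof}[Proof of Theorem \ref{thm:number}]
Here $\delta\equiv0$ and $\nu=1$. By Proposition \ref{p:exit} (iii), \eqref{eq:exit} and monotonicity, for fixed $x$ and $t>0$ we have a.s.\ $X_t(x')=X_t(x)$ for all rationals $x'$ close enough to $x$. Consequently $N_t(I)-1$ is a.s.\ additive over adjacent intervals. It is also the increasing limit, along dyadic subdivisions of $I$, of the number of pairs of neighboring points whose solutions have not met by time $t$.

Let $J^\circ\supset I$, and let $\Omega_t$ be the event that the solutions from the two endpoints of $I$ stay in $J^\circ$ up to time $t$. Then $\p(\Omega_t)\to1$ as $t\to0$. The initial gaps $z$ of the pairs in a subdivision add up to $\int_Ie^V$. Proposition \ref{p:exit} (iii) gives $\E[N_t(I)-1;\Omega_t]\le C/t$ for small $t$. Since $N_t(I)$ is non-increasing in $t$, the first statement follows.

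{\it Lower bound.} Write $\ell=\int_I2/q$. Fix $\alpha>0$, let $x_k=\min I+k\alpha t$, and for $x_{k+1}\in I$ let $\chi_k$ be the indicator of $\{X_t(x_k)\ne X_t(x_{k+1})\}$. We use Theorem \ref{thm:limit} with $\eps=t$, so that time $t$ corresponds to $r=q(x)/4$. By Section \ref{s:BESQ} and the compactness of $I$, we have uniformly in $k$, for each $j\ge1$,
\[
\E\chi_k-\big(1-e^{-2\alpha/q(x_k)}\big)\to0,\qquad{\rm Cov}(\chi_k,\chi_{k+j})\to0.
\]
Grouping the indices in blocks of length $K$ and using the triangle inequality in $L^2$, we get $\limsup_{t\to0}\|t\sum_k(\chi_k-\E\chi_k)\|_2\le|I|/(\alpha\sqrt K)$ for every $K$. Hence $t\sum_k\chi_k$ converges in probability to $\alpha^{-1}\int_I(1-e^{-2\alpha/q})$. As $N_t(I)\ge\sum_k\chi_k$, letting $\alpha\to0$ gives
\begin{equation}\label{eq:lower}
\E\big(\ell-tN_t(I)\big)^+\to0.
\end{equation}

{\it Upper bound.} Let $\alpha\in(0,1)$, $\rho=\alpha t$, and consider a pair with $z<\rho$. By the strong Markov property and Proposition \ref{p:exit} (iii),
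\[
\p(A_t)\le\p(S_\rho>\alpha^{1/4}t)+\p(Z_{S_\rho}=\rho)\,p_t\le\frac zt\Big(C\sqrt\alpha+(1+C\rho^\kappa)\frac{p_t}\alpha\Big).
\]
Here $p_t$ is the supremum, over $X_0\in J$ and with $Z_0=\rho$, of the probability of not meeting by time $(1-\alpha^{1/4})t$. Theorem \ref{thm:limit} and \eqref{eq:survival} give $\limsup_{t\to0}p_t\le\frac{\alpha}{1-\alpha^{1/4}}\max_J(2e^{-V}/q)$. We sum over a subdivision, refine it, and let $t\to0$ and then $\alpha\to0$. This yields
\[
\limsup_{t\to0}\E[tN_t(I);\Omega_t]\le\Big(\int_Ie^V\Big)\max_J\frac{2e^{-V}}q.
\]
Let $\iota>0$. We cut $I$ into small intervals and apply this bound to each of them, with a slightly larger $J$. We obtain events $\Omega_t'$ with $\p(\Omega'_t)\to1$ and $\limsup\E[tN_t(I);\Omega_t']\le\ell+\iota$. Together with \eqref{eq:lower}, this gives $\limsup\E[|tN_t(I)-\ell|;\Omega'_t]\le\iota$, which ends the proof.
\end{proof}

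\section{Meeting of solutions}\label{s:meeting}

We prove Theorem \ref{thm:meeting}. In this section $b\le\hb$ and $X_0\le\hX_0$, so that $Z\ge0$. The scaling limit alone is not enough, since infinitely many scales are involved. We use instead the estimates of Section \ref{s:averaging}.

\subsection{Strict comparison}

\begin{proposition}\label{p:nocontact}
Almost surely, there is no $t\in\cZ$ such that $X_t$ lies in the interior of $\{\delta\ge2\}$.
\end{proposition}

\begin{proof}
Suppose that $t$ is such a time. Choose $J\subset\{\delta\ge2\}$ with rational endpoints such that $X_t\in J^\circ$, and a rational $\rho$ as in Proposition \ref{p:exit}. If $Z$ vanishes on a time interval, then \eqref{eq:scale} shows that $\hb(X)=b(X)$ there. Hence there is a rational $r<t$ such that $Z_r>0$, while $X\in J^\circ$ and $Z<\rho$ on $[r,t]$. By the Markov property at time $r$ and Proposition \ref{p:exit} (i), this has probability $0$.
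\end{proof}

\subsection{Dimension of the meeting set}

Let $d\in(0,2)$ and suppose that $\delta\ge d$ on $J$. Let $\rho$ be small enough for Lemma \ref{l:harmonic} to apply with $2\rho$. Let $H$ be the first time when $Z\ge\rho$ or $X\notin J^\circ$. For $0<\eps\le\rho$, we define an approximate local time by
\[
\mu_\eps(\dd t):=\eps(Z_t+\eps)^{\nu-2}\ind_{\{t<H\}}\dd t.
\]

\begin{lemma}\label{l:mu}
We have $\E\mu_\eps([0,r])\le Cr^\nu$, uniformly in $r>0$, $\eps$, $\rho$ and the starting points.
\end{lemma}

\begin{proof}
Until the first time when $U\le r$, the density of $\mu_\eps$ is at most $U^{\nu-1}\le r^{\nu-1}$. By the strong Markov property, we may thus assume that $U_0\le r$ and $H>0$. With $S=r\wedge H$, \eqref{eq:Z} gives $\E U_S\le Cr$. We conclude with \eqref{eq:harmonic} and Jensen's inequality.
\end{proof}

\begin{proposition}\label{p:upper}
For $d\in(0,2)$, a.s.\ $\dim\{t\in\cZ:\delta(X_t)>d\}\le\nu$.
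\end{proposition}

\begin{proof}
Let $J\subset\{\delta\ge d\}$. Define $H'$ like $H$, with a compact interval $J'\subset J^\circ$ in place of $J$. By the Markov property at rational times and countable stability, it suffices to bound the dimension of $\cZ\cap[0,H'\wedge1)$.

Let $t_1$ be the first zero of $Z$, and $t_{k+1}$ its first zero in $[t_k+\eps,\infty)$. Let $N=\#\{k:t_k<H'\wedge1\}$, so that $N$ intervals of length $\eps$ cover our set. The drift of $Z\ge0$ is bounded before $H$. By the maximal inequality and \eqref{eq:exit}, there is a constant $K$ such that, for small $\eps$ and on $\{t_k<H'\wedge1\}$, the conditional probability that $Z\le K\eps$ and $X\in J^\circ$ on $[t_k,t_k+\eps]$ is at least $\frac12$. In that case $\mu_\eps([t_k,t_k+\eps])\ge c\eps^\nu$. Therefore $c\eps^\nu\E N\le2\E\mu_\eps([0,2])\le C$, and the result follows from Fatou's lemma.
\end{proof}

\begin{proposition}\label{p:lower}
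Suppose that $X_0=\hX_0=x$ and $\delta(x)<2$. Then a.s., $\dim(\cZ\cap[0,r])\ge1-\delta(x)/2$ for all $r>0$.
\end{proposition}

\begin{proof}
Fix $d\in(\delta(x),2)$ and $\gamma\in(0,\nu)$. Choose $J$ with $x\in J^\circ$ and $\delta<d$ on $J$. Replace $\hb$ by a larger drift which equals $b+\frac d4q$ on $J$. By Lemma \ref{l:comparison}, this only makes $\cZ$ smaller. We may therefore assume that $\delta\equiv d$ on $J$.

Let $S=\rho\wedge H$ with $\rho$ small. By \eqref{eq:Z}, the drift of $Z$ is bounded below by a positive constant on $[0,S]$, so $\E Z_S\ge c\,\E S$. Moreover $Z_S+S\ge\rho$ unless $X$ leaves $J^\circ$ before time $\rho$, which has probability at most $\frac12$ by \eqref{eq:exit}. Hence $\E Z_S\ge c\rho$ and $\E U_S^\nu\ge\rho^{\nu-1}\E Z_S\ge c\rho^\nu$. The reverse form of \eqref{eq:harmonic} gives, for $\eps/\rho$ small enough,
\begin{equation}\label{eq:first}
\E\mu_\eps([0,\rho])\ge c\rho^\nu.
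\end{equation}
By the Markov property and Lemma \ref{l:mu}, for every $r>0$,
\begin{equation}\label{eq:second}
\E\iint_{[0,\rho]^2}\ind_{\{|t-u|\le r\}}\,\mu_\eps(\dd t)\mu_\eps(\dd u)\le C\rho^\nu r^\nu.
\end{equation}
Taking $r=\rho$, the Paley--Zygmund inequality shows that $\mu_\eps([0,\rho])\ge c\rho^\nu/2$ with probability at least $2p$, where $p>0$ depends neither on $\eps$ nor on $\rho$. Summing \eqref{eq:second} over $r=2^{-k}\rho$ with weights $r^{-\gamma}$ shows that the energy $\iint_{[0,\rho]^2}|t-u|^{-\gamma}\mu_\eps(\dd t)\mu_\eps(\dd u)$ has an expectation bounded in $\eps$.

By Markov's inequality and Fatou's lemma, with probability at least $p$ there is a sequence $\eps\to0$ along which the mass of $[0,\rho]$ is bounded below and the energy, hence also the mass, is bounded above. A weak limit point is a nonzero measure with finite energy. It is carried by $\{t\le\rho:Z_t=0\}$, since the density of $\mu_\eps$ tends to $0$ uniformly on $\{Z\ge z\}$ for each $z>0$. By Frostman's criterion, $\p(\dim(\cZ\cap[0,\rho])\ge\gamma)\ge p$. These events decrease as $\rho\downarrow0$, and their intersection has probability $1$ by Blumenthal's law. We finally let $\gamma\uparrow\nu$ and $d\downarrow\delta(x)$.
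\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meeting}]
Statement (i) follows from Proposition \ref{p:nocontact}, Proposition \ref{p:lower}, and Proposition \ref{p:exit} (ii) combined with \eqref{eq:exit}.

For (ii), Proposition \ref{p:nocontact} shows that $\delta(X_t)\le2$ on $\cZ$. The upper bound comes from Proposition \ref{p:upper}, applied to all rational $d\in(0,2)$. For the lower bound, apply Proposition \ref{p:lower} at the stopping times $D_r=\inf\{u\ge r:Z_u=0\}$ with $r$ rational. Almost surely, $\dim\cZ\ge1-\delta(X_{D_r})/2$ whenever $r>0$ and $D_r<\infty$. If $t\in\cZ$, then $D_r\to t$ as $r\uparrow t$, and we conclude by continuity of $\delta$.
\end{proof}

\section{Application to the Brox diffusion}\label{s:Brox}

By Lemma \ref{l:examples}, almost surely $W$ and $-W$ are critical potentials with $q\equiv1$. Almost surely, $W$ is also unbounded above and $s(\R)=\R$. We fix such a path. For constant drifts $\lambda\le\hl$, we have $\delta\equiv4(\hl-\lambda)$.

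\subsection{Coalescence and meeting}

\begin{proof}[Proof of Theorem \ref{thm:Brox}]
In view of Theorems \ref{thm:meeting} and \ref{thm:number}, only the coalescence in a finite time remains to be proved. Take two solutions $X\le\hX$ with drift $0$, and let $Y=s(X)$ and $\sigma=e^{W\circ s^{-1}}$. The nonnegative local martingale $Z$ converges to some $Z_\infty$, and
\[
\langle Z\rangle_\infty=\int_0^\infty\big(\sigma(Y_t+Z_t)-\sigma(Y_t)\big)^2\dd t<\infty.
\]
Since $s(\R)=\R$, the diffusion $Y$ is recurrent and spends an infinite time in every open interval. By continuity, $\sigma(y+Z_\infty)=\sigma(y)$ for all $y$. As $\sigma$ is continuous and unbounded, it is not periodic, so $Z_\infty=0$. Let $t_n$ be the first visit of $X$ to $0$ after time $n$. Since $Z_{t_n}\to0$, Theorem \ref{thm:meeting} (i) shows that the conditional probability of meeting given $\cF_{t_n}$ tends to $1$ a.s.
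\end{proof}

\subsection{Backward solutions}

Fix $t>0$ and a deterministic step function $\theta$. Let $(\check X^\theta_r(y),\,0\le r\le t)$ be the solution starting from $y$ of \eqref{eq:SDE} with potential $-W$ and drift $-\theta(t-r)$, driven by the Brownian motion $\check B_r:=B_{t-r}-B_t$. Lemma \ref{l:comparison} extends to such drifts by applying it on each step.

\begin{lemma}\label{l:dual}
For fixed $x,y\in\R$, the variables $X^\theta_t(x)-y$ and $x-\check X^\theta_t(y)$ are a.s.\ nonzero and of the same sign.
\end{lemma}

\begin{proof}
The two processes are the solutions with drift $0$ driven by $B+\int_0^\cdot\theta$ and by its time reversal. By the Cameron--Martin theorem, we may take $\theta=0$. Both diffusions have transition densities with respect to their speed measures \cite[Section 4.11]{IM}, and these measures have no atoms. Hence the two variables are nonzero.

Let $W_n$ be smooth compactly supported functions converging locally uniformly to $W$. For $W_n$, equation \eqref{eq:SDE} is an ordinary differential equation for $X-B$. The map $x\mapsto X_t(x)$ is then an increasing bijection with inverse $y\mapsto\check X_t(y)$, so the signs agree. It remains to check that the solutions converge in probability as $n\to\infty$. The scale functions, and the coefficients $\sigma_n$ in natural scale, converge locally uniformly. A theorem of Kaneko and Nakao \cite{KN} states that if uniformly bounded continuous coefficients converge locally uniformly, and pathwise uniqueness holds for the limit, then the solutions converge in $L^2$, uniformly on bounded time intervals. We apply it to the coefficients frozen outside a large compact interval, and remove this truncation by non-explosion.
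\end{proof}

\subsection{The reachable set}

\begin{proof}[Proof of Theorem \ref{thm:reach}]
Let $d=4(\hl-\lambda)$. For rationals $y<y'$, consider the backward paths
\[
\Gamma^-_u:=\check X^{\hl}_{t-u}(y),\qquad\Gamma^+_u:=\check X^{\lambda}_{t-u}(y'),\qquad0\le u\le t.
\]
Read backward in time, they are solutions in the potential $-W$ with drifts $-\hl<-\lambda$. The results of Sections \ref{s:averaging} and \ref{s:meeting} apply to them with $\delta\equiv d$.

(i) By comparison, $\cR_t\subset[X^\lambda_t,X^{\hl}_t]$. It suffices to show that a.s.\ on $\{X_t^\lambda<y<y'<X_t^{\hl}\}$, some $X^\theta_t$ lies in $(y,y')$. On this event, $\Gamma^-_0<x<\Gamma_0^+$ by Lemma \ref{l:dual}. Since $d\ge2$, Theorem \ref{thm:meeting} gives $g:=\min_{[0,t]}(\Gamma^+-\Gamma^-)>0$.

Write $t_k=kt/n$, and let $\Theta_n$ be the set of $\theta$ which equal $\lambda$ or $\hl$ on each $[t_k,t_{k+1})$. For fixed $\theta\in\Theta_n$, the triple $(X^\theta_{t_k},\Gamma^-_{t_{k+1}},\Gamma^+_{t_{k+1}})$ is independent of the increments of $B$ on $[t_k,t_{k+1}]$. We may thus apply Lemma \ref{l:dual} on this interval. Almost surely, for all $n$, $k$ and $\theta\in\Theta_n$,
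\begin{equation}\label{eq:hop}
\begin{aligned}
\theta(t_k)=\hl\ \text{ and }\ X^\theta_{t_k}>\Gamma^-_{t_k}&\quad\Longrightarrow\quad X^\theta_{t_{k+1}}>\Gamma^-_{t_{k+1}},\\
\theta(t_k)=\lambda\ \text{ and }\ X^\theta_{t_k}<\Gamma^+_{t_k}&\quad\Longrightarrow\quad X^\theta_{t_{k+1}}<\Gamma^+_{t_{k+1}}.
\end{aligned}
\end{equation}
We claim that $\omega_n:=\max_{\theta\in\Theta_n}\max_k|X^\theta_{t_{k+1}}-X^\theta_{t_k}|$ tends to $0$ in probability. All the $X^\theta$ lie between $X^\lambda$ and $X^{\hl}$, hence in a fixed compact interval with probability close to $1$. On each step, $X^\theta$ lies between the two solutions with the same drift which start at time $t_k$ from the neighboring points of $\alpha\mathbb Z$. There are $O_\alpha(n)$ such solutions. By \eqref{eq:exit}, outside an event of probability $O_\alpha(1/n)$, none of them moves by more than $\alpha$ during its step, and then $\omega_n\le2\alpha$. This proves the claim.

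Almost surely, we can therefore find $n$ such that $\omega_n$ and the oscillations of $\Gamma^\pm$ on each step are less than $g/4$. We choose $\theta\in\Theta_n$ step by step. We take $\theta(t_k)=\hl$ if $X^\theta_{t_k}$ is in the lower half of $(\Gamma^-_{t_k},\Gamma^+_{t_k})$, and $\theta(t_k)=\lambda$ otherwise. At time $t_{k+1}$, the nearer boundary has not been passed, by \eqref{eq:hop}. Neither has the other one, which was at distance at least $g/2$. By induction, $X^\theta_t\in(y,y')$.

(ii) Suppose that $\cR_t$ meets $(y,y')$. Then $X^\theta_t\in(y,y')$ for some $\theta\in\Theta$, and Lemma \ref{l:dual} gives $\check X^\theta_t(y)<x<\check X^\theta_t(y')$. These two backward solutions have the same drift, so they have not met. By comparison,
\[
\Gamma^-_u\le\check X^\theta_{t-u}(y)<\check X^\theta_{t-u}(y')\le\Gamma^+_u,\qquad0\le u\le t.
\]
Cover $[-K,K]$ by $O(1/\eps)$ intervals $(y,y')\subset[-K-1,K+1]$ of length $\eps$. Let $\Omega_r$ be the event that $\check X^{\hl}(\pm(K+1))$ stay in $(-K-2,K+2)$ up to time $r$. For small $r\le t$, Proposition \ref{p:exit} (iii) shows that the expected number of these intervals which meet $\cR_t$, on $\Omega_r$, is $O_r(\eps^{\nu-1})$. Hence $\dim(\cR_t\cap[-K,K])\le1-\nu=2(\hl-\lambda)$ a.s.\ on $\Omega_r$. We let $r\to0$, then $K\to\infty$.

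(iii) The function is non-decreasing by Lemma \ref{l:comparison} and non-constant by Theorem \ref{thm:Brox} (ii). Applying (ii) to all rational pairs with $0<\hl-\lambda<\frac12$, we see that its range has zero Lebesgue measure. Its increments are therefore the sums of its jumps.
\end{proof}

\appendix

\section{Examples of critical potentials}\label{s:examples}

\begin{lemma}\label{l:examples}
Let $V$ and $q$ be random continuous functions on $\R$. Suppose that, for each sign, $(V(\pm x),\,x\ge0)$ is the sum of a continuous local martingale with bracket $\int_0^xq(\pm u)\dd u$ and of a locally H\"older function with exponent greater than $\frac12$. Then \eqref{H1} and \eqref{H2} hold almost surely.
\end{lemma}

\begin{proof}
Condition \eqref{H1} follows from the Dambis--Dubins--Schwarz theorem and L\'evy's modulus of continuity. In \eqref{H2}, the points $u\in[-z,0]$ contribute $O(z\log(1/z))$, so it suffices to work on an interval $[0,K]$. By \eqref{H1}, the H\"older part changes $(V(u+z)-V(u))^2$ by $O(z^{1+\eta})$ for some $\eta>0$. We may thus assume that $V$ is a local martingale and, by stopping, that $q$ is bounded by a constant.

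Let $\xi_u:=(V(u+z)-V(u))^2-\int_u^{u+z}q$. For $p\ge2$ we have $\|\xi_u\|_p\le C_pz$, and for each $v$ the variables $(\xi_{v+kz})_{k\ge0}$ are martingale differences. We apply Burkholder's inequality to these sequences and integrate over $v\in[x,x+z]$. For $0\le y-x\le2\sqrt z$, we get
\[
\Big\|\int_x^y\xi_u\,\dd u\Big\|_p\le C_pz^2\Big(1+\frac{y-x}z\Big)^{1/2}\le C_pz^{7/4}.
\]
Fix $\eta<\frac14$ and take $p$ large. By the Borel--Cantelli lemma, a.s.\ for all large $n$, we have $|\int_x^y\xi_u\dd u|\le z^{3/2+\eta}$ for all such $x,y,z$ in $2^{-4n}\mathbb Z\cap[0,K]$ with $2^{-n-1}\le z\le2^{-n}$. By \eqref{H1}, rounding $x,y,z$ to this grid changes the integral by $O(2^{-2n}\sqrt n)=o(z^{7/4})$. We conclude since $\int_x^y\int_u^{u+z}q(v)\dd v\,\dd u=z\int_x^yq+O(z^2)$.
\end{proof}

The lemma covers Brownian and Ornstein--Uhlenbeck potentials. It also covers equations with $\sigma(y)=g(W(y))$, where $g$ is smooth, $g'>0$, and $g$ lies between two positive constants. Indeed, if $s'=\sigma\circ s$ and $s(0)=0$, then $V=\log\sigma\circ s$ is a time-changed It\^o process with $q=((g')^2/g)\circ W\circ s$. For these equations, strict comparison holds if and only if $\widehat\beta-\beta\ge\frac12g'(W)^2$.

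\end{document}
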